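\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\GG}{\mathfrak G}
\newcommand{\CC}{\mathfrak C}
\newcommand{\RR}{\mathfrak R}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\id}{{\sf id}}
\newcommand{\HOT}{\textup{\small HOT}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exa}[Thm]{Example}

\title[Generic formally-reversible maps]{A Short Classification of the Generic Formally-Reversible Maps of $\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A formal map of $(\C^2,0)$ is \emph{reversible} when it is formally conjugate to its own inverse. O'Farrell and Zaitsev gave normal forms for the reversible maps having an eigenvalue that is not a root of unity. We give a short proof of their classification, based on a single linear difference operator in one variable.

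The proof shows that the statement needs two corrections. The second series of normal forms must be enlarged by a polynomial parameter, and half of the maps in the first series have reversers of infinite order. We prove the corrected theorem, which contains all the other assertions of the original one.
\end{abstract}

\maketitle

\section{Introduction}

Let $g$ and $h$ belong to a group. One says that $h$ \emph{reverses} $g$ when $h^{-1}gh=g^{-1}$, or equivalently $ghg=h$. An element that has a reverser is \emph{reversible}, and one that is reversed by an involution is \emph{strongly reversible}.

These notions come from time-reversal symmetry in mechanics; see \cite[Chapter 1]{OS}. They are also central to the work of Moser and Webster \cite{MW}, who study a CR singularity by normalising a product of two involutions.

Write $\GG_n$ for the group of invertible formal power series maps of $(\C^n,0)$. The reversible elements of $\GG_1$ were determined by O'Farrell \cite{O}. O'Farrell and Zaitsev \cite{OZ} went on to $\GG=\GG_2$, in the \emph{generic} case where the linear part has an eigenvalue $\lambda$ that is not a root of unity. Fix such a $\lambda\ne0$, and put
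$$p=z_1z_2,\qquad \Lambda(z)=(\lambda z_1,\lambda^{-1}z_2),\qquad J_c(z)=c\,(z_2,z_1),\qquad J=J_1 .$$
For an integer $k\ge1$ and a polynomial $Q$ with $Q(0)=0$, define
\begin{align}
A_k(z)&=\left(\lambda(1+p^k)z_1,\ \frac{z_2}{\lambda(1+p^k)}\right),\label{A}\\
B_{k,Q}(z)&=\left(\frac{\lambda e^{Q(q)}(1+p^k)^{1/k}}{(1+2p^k)^{1/k}}\,z_1,\ \frac{z_2}{\lambda e^{Q(q)}(1+p^k)^{1/k}}\right),\label{B}
\end{align}
where $q=p(1+p^k)^{-1/k}$.

The two series of normal forms in \cite{OZ} are $A_k$ and $B_{k,0}$. The main theorem there \cite[Theorem 1.2]{OZ}\footnote{Numbered references to \cite{OZ} are to the arXiv version. The abstract of the journal version announces the same classification by two sequences.} asserts that each reversible map with eigenvalue $\lambda$ is conjugate to exactly one of $\Lambda$, $A_k$, $B_{k,0}$. It also names reversers $J_c$ for the two series, decides which maps are strongly reversible, and asserts that all reversers of $A_k$ and $B_{k,0}$ have finite order.

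Our aim is a simple proof of this theorem. \emph{As stated, however, it is false in two respects}: the list is incomplete, and the assertion about finite order fails for $A_k$ with $k$ even. We therefore prove a corrected statement, in which everything else is retained.

Let $d$ be the largest power of $2$ that divides $k$, and let $\QQ_k$ be the space spanned by the monomials $t^j$ with $0<j<k$ and $2d\mid j$. Its dimension is $(k/d-1)/2$, so $\QQ_k=\{0\}$ exactly when $k$ is a power of $2$.

\begin{Thm}\label{main}
Suppose the linear part of $F\in\GG$ has an eigenvalue $\lambda$ that is not a root of unity. Then $F$ is reversible if and only if it is conjugate to one of the maps
\begin{equation}\label{list}
\Lambda,\qquad A_k\quad(k\ge1),\qquad B_{k,Q}\quad(k\ge1,\ Q\in\QQ_k).
\end{equation}
No two of these are conjugate, except that $B_{k,Q}$ is conjugate to $B_{k,Q'}$ when $Q'(t)=Q(\zeta t)$ with $\zeta^k=1$. Moreover:
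\begin{enumerate}
\item $J_c$ reverses $A_k$ whenever $c^{2k}=1$. It reverses $B_{k,Q}$ whenever $c^{2k}=-1$ and $Q(c^2t)=Q(t)$, and there is such a $c$ for each $Q\in\QQ_k$.
\item The maps $\Lambda$ and $A_k$ are strongly reversible, and the maps $B_{k,Q}$ are not.
\item Every reverser $\Theta$ of $B_{k,Q}$ satisfies $\Theta^{2k}=-\id$. If $k$ is odd, every reverser $\Theta$ of $A_k$ satisfies $\Theta^{2k}=\id$. If $k$ is even, $A_k$ has a reverser of infinite order.
\end{enumerate}
\end{Thm}

In particular, it remains true that every generic reversible has \emph{some} reverser of finite order. The following two examples show that the corrections cannot be avoided.

\begin{Exa}\label{ex1}
Let $F=H_1TH_2$, where
\begin{gather*}
H_1(z)=\big(z_1(1+p^3)^{-1/3},\,z_2\big),\qquad H_2(z)=\big(z_1,\,z_2(1+p^3)^{-1/3}\big),\\
T(z)=\big(\lambda e^{p^2}z_1,\ \lambda^{-1}e^{-p^2}z_2\big).
\end{gather*}
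The map $J_i$ exchanges the axes and changes the sign of $p$. It therefore conjugates $H_1,T,H_2$ to $H_2^{-1},T^{-1},H_1^{-1}$ respectively, and so reverses $F$. But $F=B_{3,t^2}$, which by Theorem~\ref{main} is conjugate to none of $\Lambda$, $A_k$, $B_{k,0}$.
\end{Exa}

\begin{Exa}\label{ex2}
Let $\Theta(z)=(-z_2e^{-p},\,z_1e^{p})$. Then $p\circ\Theta=-p$, and substitution gives $A_k\Theta A_k=\Theta$ for every even $k$. Since
$$\Theta^{2n}(z)=(-1)^n\big(z_1e^{2np},\,z_2e^{-2np}\big),$$
this reverser has infinite order.
\end{Exa}

The argument of \cite{OZ} uses the one-variable classification and a study of centralisers to find a reverser of finite order. It then linearises that reverser, describes all maps reversed by $J_c$, and sorts them into classes by means of fractional iterates. Here we do not normalise the reverser at all. A map in Poincar\'e--Dulac form acts on $p$ by a series $\rho$, and on $\log(z_1/z_2)$ by a translation. In these terms the second of the two equations for conjugacy, or for reversal, is \emph{linear}, and is governed by the operator $\Delta u=u\circ\rho-u$. One lemma about $\Delta$ gives the normal form of $\rho$, the normal form of the translation, and the order of the reversers of $B_{k,Q}$. The only result we quote is the Poincar\'e--Dulac theorem.

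Several ingredients are borrowed. The induced action on $p$ is used by Bracci and Zaitsev \cite{BZ} and throughout \cite{OZ}, and Lemma~\ref{res} is a variant of \cite[Proposition 6.6]{OZ}. Lemma~\ref{one} is known \cite{O}, and the formal Fatou coordinate by which we reprove it is classical. Truncating a cocycle over a parabolic series to a polynomial, unique up to a root of unity, is the method used for the eigenvalues $1,\lambda$ by Jenkins \cite{Je} and by Jenkins and Spallone \cite[Section 3]{JS}.

Theorem~\ref{main} is proved in Section~\ref{classes}.

\section{Notation and Preliminaries}

\subsection{Conventions}
Products and powers in $\GG$ are compositions, and $L(F)$ is the linear part of $F$. For series in one variable $t$, products and powers are pointwise, and composition is written $\circ$. Laurent series have finitely many negative powers. The \emph{order} of a nonzero series is the least exponent that occurs in it, and $\HOT$ stands for terms of higher order.

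\subsection{Resonant maps}
Call a monomial map \emph{resonant} if it commutes with $\Lambda$. As $\lambda$ is not a root of unity, the resonant monomials are the multiples of $(z_1p^j,0)$ and $(0,z_2p^j)$. So the centraliser $\CC$ of $\Lambda$ in $\GG$ and its coset $\RR=\CC J=J\CC$ consist respectively of the maps
\begin{equation}\label{CR}
\big(z_1\varphi(p),\,z_2\psi(p)\big)\qquad\text{and}\qquad\big(z_2\varphi(p),\,z_1\psi(p)\big),
\end{equation}
where $\varphi,\psi\in\C[[t]]$ have nonzero constant terms. The Poincar\'e--Dulac theorem \cite[Section 4]{IY} says that every $F\in\GG$ with $L(F)=\Lambda$ is conjugate to an element of $\CC$ with linear part $\Lambda$.

\begin{Lem}\label{res}
Let $F,F'\in\CC$ have linear part $\Lambda$. If $K\in\GG$ and $FK=KF'$, then $K\in\CC$. Every reverser of $F$ lies in $\RR$.
\end{Lem}

\begin{proof}
Write $K=K_0+N$, where $K_0$ collects the resonant monomials. Suppose $N\neq0$, and let $N_n$ be its homogeneous part of lowest degree $n$. Modulo terms of degree greater than $n$,
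$$0=FK-KF'\equiv(FK_0-K_0F')+(\Lambda N_n-N_n\Lambda).$$
The first bracket commutes with $\Lambda$, so it contains only resonant monomials. The second is a nonzero sum of nonresonant monomials of degree $n$. This is a contradiction, so $K\in\CC$.

If $\Theta$ reverses $F$, apply this to $K=\Theta J$ and $F'=JF^{-1}J$.
\end{proof}

\subsection{The data of a map}
To a map $F$ of either form in \eqref{CR} we attach its \emph{data} $(\rho_F,a_F)\in\GG_1\times t\C[[t]]$, defined by
$$\rho_F=t\varphi\psi,\qquad \varphi/\psi=\text{const}\cdot e^{a_F}.$$
These determine $\varphi^2$ and $\psi^2$ up to constant factors, so $F$ is determined by its linear part and its data. Every pair $(\chi,b)\in\GG_1\times t\C[[t]]$ is the data of an element of $\CC$: take $\varphi=se^{b/2}$ and $\psi=se^{-b/2}$, where $s^2=\chi/t$.

Put $w=z_1/z_2$, and let $\varepsilon_F=1$ on $\CC$ and $\varepsilon_F=-1$ on $\RR$. Then
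$$p\circ F=\rho_F(p),\qquad w\circ F=\text{const}\cdot e^{a_F(p)}w^{\varepsilon_F},$$
and consequently
\begin{equation}\label{law}
\rho_{FG}=\rho_F\circ\rho_G,\qquad a_{FG}=a_F\circ\rho_G+\varepsilon_Fa_G .
\end{equation}

Now let $F,F'\in\CC$ have linear part $\Lambda$ and data $(\rho,a)$, $(\rho',a')$. Note that $\rho=t+\HOT$, because $\det\Lambda=1$. By \eqref{law}, a map $K\in\CC$ with data $(\chi,b)$ satisfies $FK=KF'$ if and only if
\begin{equation}\label{conj}
\rho\circ\chi=\chi\circ\rho',\qquad a\circ\chi-a'=b\circ\rho'-b .
\end{equation}
Likewise, a map $\Theta\in\RR$ with data $(\theta,b)$ satisfies $F\Theta F=\Theta$ if and only if
\begin{equation}\label{rev}
\rho\circ\theta\circ\rho=\theta,\qquad a-a\circ\theta\circ\rho=b\circ\rho-b .
\end{equation}
(In both cases the linear parts of the two sides agree automatically.) By Lemma~\ref{res}, there are no other conjugacies or reversers to consider.

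\section{Reversibility in One Variable}

\subsection{The operator $\Delta$}
Let $\rho=t+\gamma t^{k+1}+\HOT$, where $\gamma\ne0$ and $k\ge1$. The integer $k$ is unchanged by conjugation in $\GG_1$. For a Laurent series $u$, put $\Delta u=u\circ\rho-u$.

\begin{Lem}\label{delta}
\textup{(a)} If $u$ is not constant, and $j$ is the least nonzero exponent occurring in $u$, then $\Delta u$ is nonzero and has order $j+k$.

\textup{(b)} Every Laurent series has the form $\Delta u+rt^k$, with $r\in\C$.

\textup{(c)} $\Delta$ maps $t\C[[t]]$ bijectively onto $t^{k+1}\C[[t]]$.
\end{Lem}

\begin{proof}
We have $\Delta1=0$ and $\Delta t^j=j\gamma t^{j+k}+\HOT$ for $j\neq0$, which gives (a). The series $\Delta t^j$ $(j\ne0)$, together with $t^k$, include exactly one of each integer order. Any Laurent series can therefore be expanded in them, by removing its lowest term repeatedly. Those of order greater than $k$ are the $\Delta t^j$ with $j\ge1$. This gives (b) and (c).
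\end{proof}

\subsection{Reversible series}
With $k$ fixed, put
$$f_\nu(t)=t(1+\nu t^k)^{-1/k}=t+O(t^{k+1}),\qquad\nu\in\C .$$
Thus $f_\nu^{-k}=t^{-k}+\nu$. An element $\chi\in\GG_1$ is determined by its linear coefficient and the pointwise power $\chi^{-k}$. It follows that
\begin{equation}\label{flow}
f_\mu(\omega f_\nu(t))=\omega f_{\nu-\mu}(t)\qquad\text{if }\omega^k=-1 .
\end{equation}

\begin{Lem}\label{one}
If $\rho=t+\gamma t^{k+1}+\HOT$, with $\gamma\neq0$, is reversible in $\GG_1$, then it is conjugate to $f_2$. Each reverser of $f_2$ has the form $\omega f_\nu$ with $\omega^k=-1$. Each element of $\GG_1$ that commutes with $f_2$ has the form $\zeta f_\nu$ with $\zeta^k=1$.
\end{Lem}

\begin{proof}
By Lemma~\ref{delta}(b) there is a Laurent series $\tau$ such that $v:=\Delta\tau=2+rt^k$ for some $r\in\C$. By (a), $\tau$ has order $-k$. Let $\theta=\omega t+\HOT$ reverse $\rho$. Since $\theta=\rho\circ\theta\circ\rho$, we have $\Delta(\tau\circ\theta)=-v\circ\theta\circ\rho$, and so
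$$\Delta(\tau+\tau\circ\theta)=v-v\circ\theta\circ\rho=r(1-\omega^k)t^k+O(t^{k+1}).$$
By (a), $\tau+\tau\circ\theta$ has no pole, which forces $\omega^k=-1$. Also by (a), no series in the image of $\Delta$ has order $k$, which then forces $r=0$. Hence $\tau\circ\rho=\tau+2$. Write $\tau=1/h^k$ with $h\in\GG_1$. In the coordinate $h$, the map $\rho$ is $f_2$.

Now let $\rho=f_2$ and $\tau=t^{-k}$, so that $\Delta\tau=2$. If $\theta$ reverses $\rho$, then $\Delta(\tau+\tau\circ\theta)=0$. If $\chi$ commutes with $\rho$, then $\Delta(\tau\circ\chi-\tau)=0$. By (a), $\theta^{-k}+t^{-k}$ and $\chi^{-k}-t^{-k}$ are constants, so $\theta$ and $\chi$ have the stated forms.
\end{proof}

\section{Conjugacy Classes of Reversibles}\label{classes}

We now prove Theorem~\ref{main}. The space $\QQ_k$ enters through the following observation.

\begin{Lem}\label{Q}
A polynomial $Q$ of degree at most $k$ with $Q(0)=0$ belongs to $\QQ_k$ if and only if $Q(\omega t)=Q(t)$ for some $\omega$ with $\omega^k=-1$.
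\end{Lem}

\begin{proof}
If $\omega^k=-1$, then the multiplicative order of $\omega$ divides $2k$ but not $k$, so it is a multiple of $2d$. If also $Q(\omega t)=Q(t)$, then every exponent in $Q$ is a multiple of $2d$, and in particular differs from $k$. For the converse, take $\omega$ to be a primitive $2d$-th root of unity.
\end{proof}

\subsection{The normal forms are reversible}\label{s:forms}
The map $\Lambda$ has data $(t,0)$, and $A_k$ has data $(t,\,2\log(1+t^k))$. Since $1-f_1^{2k}=(1+2t^k)/(1+t^k)^2$, the map $B_{k,Q}$ has data
$$(f_2,\ g\circ f_1),\qquad\text{where}\quad g(t)=2Q(t)-\tfrac1k\log(1-t^{2k}).$$
Note that
\begin{equation}\label{jet}
g\circ f_1=2Q+O(t^{k+1}).
\end{equation}

The map $J_c$ has data $(\omega t,0)$, with $\omega=c^2$. Equations \eqref{rev} clearly hold for $\Lambda$, and they hold for $A_k$ when $\omega^k=1$. For $B_{k,Q}$, suppose that $\omega^k=-1$ and $Q(\omega t)=Q(t)$; Lemma~\ref{Q} provides such an $\omega$. Then \eqref{flow} gives
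$$f_2(\omega f_2)=\omega t,\qquad g(f_1(\omega f_2))=g(\omega f_1)=g(f_1),$$
and these are the equations \eqref{rev}. This proves (1), and shows that all the maps \eqref{list} are reversible.

\subsection{The list is complete}
Let $F$ be reversible. Then $L(F)$ is conjugate to its inverse, so its eigenvalues are $\lambda$ and $\lambda^{-1}\ne\lambda$. By a linear conjugation and Poincar\'e--Dulac, we may assume that $F\in\CC$ and $L(F)=\Lambda$. Let $(\rho,a)$ be the data of $F$. By \eqref{conj}, conjugation by an element of $\CC$ with data $(\chi,0)$ replaces $\rho$ by its conjugate under $\chi$, and $a$ by $a\circ\chi$.

\medskip
$1^\circ$: $\rho=t$. If $a=0$, then $F=\Lambda$. Otherwise let $k$ be the order of $a$, and write $e^{a/2}-1=h^k$ with $h\in\GG_1$. Taking $\chi$ to be the inverse of $h$ in $\GG_1$ changes $a$ into $2\log(1+t^k)$. So $F$ is conjugate to $A_k$.

\medskip
$2^\circ$: $\rho\ne t$. By \eqref{rev}, $\rho$ is reversible, so by Lemma~\ref{one} we may assume that $\rho=f_2$ for some $k$. Let $2Q$ be the sum of the terms of degree at most $k$ in $a$, and let $(\theta,b)$ be the data of a reverser of $F$. Lemma~\ref{one} gives $\theta\circ\rho=\omega t+O(t^{k+1})$ with $\omega^k=-1$, and Lemma~\ref{delta}(c) gives $\Delta b=O(t^{k+1})$. Modulo $t^{k+1}$, the second equation in \eqref{rev} therefore reads
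$$Q(t)=Q(\omega t).$$
Thus $Q\in\QQ_k$. By \eqref{jet} and Lemma~\ref{delta}(c), there is $u\in t\C[[t]]$ with $a-g\circ f_1=\Delta u$. By \eqref{conj}, a map in $\CC$ with data $(t,u)$ conjugates $F$ to $B_{k,Q}$.

\subsection{Inequivalence}
Suppose that two maps in \eqref{list} are conjugate, so that \eqref{conj} holds for their data. Then $\rho$ and $\rho'$ are conjugate in $\GG_1$. Hence either both equal $t$, or both equal $f_2$ with the same $k$.

In the first case $a'=a\circ\chi$. So $a$ and $a'$ both vanish or have the same order, and the two maps coincide.

In the second case the maps are $B_{k,Q}$ and $B_{k,Q'}$, and Lemma~\ref{one} gives $\chi=\zeta t+O(t^{k+1})$ with $\zeta^k=1$. By \eqref{jet} and Lemma~\ref{delta}(c), the second equation in \eqref{conj}, taken modulo $t^{k+1}$, reads $Q(\zeta t)=Q'(t)$. Conversely, if this holds with $\zeta^k=1$, then \eqref{B} shows that $z\mapsto\sqrt\zeta\,z$ conjugates $B_{k,Q}$ to $B_{k,Q'}$.

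\subsection{Orders of reversers}
Let $\Theta$ reverse $B_{k,Q}$. By Lemma~\ref{one}, $\rho_\Theta=\omega f_\nu$ with $\omega^k=-1$, and by \eqref{flow}, $\rho_\Theta\circ\rho_\Theta=\omega^2t$. So $\Theta^{2k}\in\CC$ has data $(t,b)$ for some $b$. An even power of a reverser commutes with the map reversed, so \eqref{conj} gives $\Delta b=0$. Hence $b=0$, and $\Theta^{2k}$ is linear. Now $L(\Theta)(z)=(\alpha z_2,\beta z_1)$ with $\alpha\beta=\omega$, so $L(\Theta)^2=\omega\cdot\id$. Therefore
$$\Theta^{2k}=\omega^k\cdot\id=-\id .$$
In particular, $\Theta$ is not an involution. Since the involution $J$ reverses $\Lambda$ and $A_k$, this proves (2).

Finally, let $\Theta$ reverse $A_k$. The second equation in \eqref{rev} says that $\rho_\Theta^{\,k}=t^k$, so $\rho_\Theta=\omega t$ with $\omega^k=1$. If $k$ is odd, then $\Theta^k$ lies in $\RR$ and preserves $p$. It thus has the form $(z_2\varphi(p),\,z_1/\varphi(p))$, and every such map is an involution. For even $k$, see Example~\ref{ex2}. This proves (3), and completes the proof of Theorem~\ref{main}. \qed

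\begin{Rem}
The two corrections can be traced to two steps in \cite{OZ}. In case $2^\circ$ of Section~7 there, the letter $k$ stands both for the multiplicative order of $\omega^2$ and for the integer in $\rho=t+\gamma t^{k+1}+\HOT$. In general the latter is only an odd multiple of the former; in Example~\ref{ex1} the two are $1$ and $3$. In the proof of Corollary~4.5 there, a map commuting with $F$ is taken to have linear part of determinant $1$. But $A_k$ commutes with $z\mapsto cz$ whenever $c^{2k}=1$.
\end{Rem}

\begin{thebibliography}{MW}

\bibitem[BZ]{BZ} F. Bracci and D. Zaitsev, \emph{Dynamics of one-resonant biholomorphisms}, J. Eur. Math. Soc. \textbf{15} (2013), 179--200; arXiv:0912.0428.

\bibitem[IY]{IY} Yu. Ilyashenko and S. Yakovenko, \emph{Lectures on Analytic Differential Equations}, Graduate Studies in Mathematics 86, Amer. Math. Soc., 2008.

\bibitem[J]{Je} A. Jenkins, \emph{Further reductions of Poincar\'e--Dulac normal forms in $\C^{n+1}$}, Proc. Amer. Math. Soc. \textbf{136} (2008), 1671--1680.

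\bibitem[JS]{JS} A. Jenkins and S. Spallone, \emph{Local analytic conjugacy of resonant analytic mappings in two variables, in the non-archimedean setting}, arXiv:1106.3799.

\bibitem[MW]{MW} J. K. Moser and S. M. Webster, \emph{Normal forms for real surfaces in $\C^2$ near complex tangents and hyperbolic surface transformations}, Acta Math. \textbf{150} (1983), 255--296.

\bibitem[O]{O} A. G. O'Farrell, \emph{Compositions of involutive power series, and reversible series}, Comput. Methods Funct. Theory \textbf{8} (2008), 173--193.

\bibitem[OS]{OS} A. G. O'Farrell and I. Short, \emph{Reversibility in Dynamics and Group Theory}, London Math. Soc. Lecture Note Series 416, Cambridge Univ. Press, 2015.

\bibitem[OZ]{OZ} A. G. O'Farrell and D. Zaitsev, \emph{Formally reversible maps of $\C^2$}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{13} (2014), 371--397; arXiv:1111.6984.

\end{thebibliography}

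\end{document}
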